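\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\def\CC{{\mathbf C}}
\def\NN{{\mathbf N}}
\def\PP{{\mathbf P}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\smap}{\overline{M}}
\newcommand{\tN}{\widetilde{\NN}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\bal}{\mathrm{bal}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\val}{val}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Rational curves of arbitrary degree on $N(3;2,3)$]
{Rational curves of arbitrary degree on the\\ space of determinantal nets of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

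\begin{abstract}
Tj\o tta described the lines and conics on the space $\NN$ of determinantal
nets of conics. We treat all degrees. For $d\ge2$ the space of genus zero
stable maps to $\NN$ is a reduced local complete intersection of the expected
dimension with exactly two components. They meet along a divisor, at a general
point of which the space has $2^{d-1}$ smooth branches. The two components of
the Hilbert scheme of conics are smooth and transversal, as Tj\o tta expected.
Apart from Grassmannians, $\NN$ is the only coprime Kronecker moduli space whose
spaces of rational curves all have the expected dimension. We also list the
components of $\Mor(\PP^1,N(q;2,3))$ for all $q$, and show that four of
Tj\o tta's virtual counts of curves on Calabi-Yau threefolds are actual counts.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Gromov-Witten invariants can often be computed with very little knowledge of
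the curves they are meant to count. To relate them to actual curves one needs
the components of the spaces of stable maps, with their dimensions and
multiplicities. For a homogeneous target these spaces are smooth and
irreducible in genus zero. For other Fano manifolds, Lehmann and Tanimoto
\cite{LT} predict the behaviour of the components in large degree. Their
conjecture is known for toric varieties, general hypersurfaces of low degree,
and Fano manifolds of dimension or coindex at most three, among others; see the
references in \cite{O}.

\medskip

The variety $\NN=N(3;2,3)$ of determinantal nets of conics is a Fano sixfold of
index three. It is the smallest coprime Kronecker moduli space which is not a
Grassmannian, and it is not convex. Tj\o tta \cite[Theorems~4.1 and~6.1]{T}
showed that its lines form a $\PP^2$-bundle over $\PP^2\times\PP^{2\vee}$, and
that its conics form a union $H^{0,2}\cup H^{1,1}$ of two schemes of dimension
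nine. He proved that $H^{0,2}$, the intersection, and the complement of the
intersection in $H^{1,1}$ are smooth. He expected $H^{1,1}$ to be smooth
everywhere and transversal to $H^{0,2}$. Later, Iliev and Manivel \cite{IM}
identified $\NN$ with the variety of abelian planes in $\mathfrak{sl}_3$ and
found that three planes pass through its general point. Meng \cite{Me} returned
to lines, planes and conics in order to compute the quantum cohomology ring. We
know of no description of the spaces of curves of degree greater than two.

Our main result, Theorem~\ref{main}, covers every degree $d\ge2$. The stack
$\smap_{0,n}(\NN,d)$ is a reduced local complete intersection of dimension
$3d+3+n$ with exactly two components. One of them is smooth and consists of the
maps into planes. The other meets it in $d-1$ times a smooth divisor $\Delta$,
and $2^{d-1}$ smooth branches of the stack pass through a general point of
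$\Delta$. Thus the second component is not normal for $d\ge3$. For conics we
prove Tj\o tta's expectation (Theorem~\ref{conics}), so degree two is the last
in which it holds.

One may ask whether the same is true for all Kronecker moduli spaces. The answer
is no, in the strongest sense: if such a space is neither a Grassmannian nor
$\NN$, it has a family of curves of excess dimension in every degree $d\ge2$
(Theorem~\ref{others}). For the spaces $N(q;2,3)$, which include the space of
nets of quadrics defining twisted cubics, we list all components of the scheme
of morphisms from $\PP^1$ (Theorem~\ref{mor}). For $q\ge4$ their number grows
quadratically with the degree. We do not obtain such a list for arbitrary
$N(q;m,n)$.

Two ideas are borrowed. Curves on a moduli space are sorted by the splitting of
the universal family and built from extensions, as in \cite{T} for conics and in
Castravet's work \cite{C} on moduli of vector bundles. Reducible curves are
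controlled through the fibres of an evaluation map, as in \cite{HRS}.

Section~\ref{s:line} deals with morphisms from $\PP^1$, and
Section~\ref{s:planes} with the planes on $\NN$. The main theorem is proved in
Section~\ref{s:stable}. Conics are the subject of Section~\ref{s:conics}, and the
other Kronecker moduli spaces that of Section~\ref{s:others}. In
Section~\ref{s:cy} we return to the Calabi-Yau sections of $\NN$.

\bigskip

\noindent{\bf Preliminaries.}
We use the following standard deformation theory \cite[II.1]{Ko}. Let $\C\to S$
be a flat projective family of Cohen-Macaulay curves over a smooth variety, let
$N$ be a smooth projective variety, and let $\cM=\Mor_S(\C,N)$ be the scheme of
morphisms from the fibres to $N$.

\medskip

\noindent{\bf Theorem.}
{\em Near a point $f\colon C\to N$, the scheme $\cM$ is defined by $h^1(f^*TN)$
equations in a space which is smooth over $S$ of relative dimension
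$h^0(f^*TN)$. If a map of vector bundles $K_0\to K_1$ on $\cM$ computes the
fibrewise cohomology of the pullback of $TN$, compatibly with base change, then
$\Omega_{\cM/S}$ is the cokernel of its transpose.}

\medskip

The stack $\smap_{0,n}(N,\beta)$ has smooth charts which are open in such schemes
$\cM$, with $S$ smooth over the stack of prestable curves. Hence its components
have at least the expected dimension, and it is smooth where $H^1(f^*TN)=0$. If
it has the expected dimension, it is a local complete intersection, and its
virtual class \cite{BF} is its fundamental class. We also use that
$\smap_{0,n}(\PP^2,d)$ is a smooth irreducible stack \cite{FP}.

\bigskip

\noindent{\bf Notation.}
The ground field is $\CC$, and local coordinates are analytic. Spaces of stable
maps are always regarded as stacks. The Grassmannian $\Grass_r$ parametrizes
subspaces of dimension $r$. A bundle on $\PP^1$ is \emph{balanced} if the degrees
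of its summands differ by at most one.

\section{Kronecker modules over the projective line}\label{s:line}

We stratify the morphisms from $\PP^1$ to a Kronecker moduli space by splitting
type. For $N(q;2,3)$ we then decide which strata give components.

\subsection{The moduli spaces}\label{s:moduli}

Let $V$ be a vector space of dimension $q\ge3$. A Kronecker module of type
$(m,n)$ is a linear map $A\colon F\to E\otimes V$ with $\dim F=m$ and $\dim E=n$,
that is, an $n\times m$ matrix with entries in $V$. Suppose that $m$ and $n$ are
coprime. The module is \emph{stable} if
\[\theta(K)=m\,n_K-n\,m_K>0\]
for every proper non-zero submodule $K$, where $(m_K,n_K)$ is the type of $K$.

We recall the following from \cite{Dr,Ki,BeF}. If $m^2+n^2<qmn$, the moduli
space $N=N(q;m,n)$ of stable modules is a non-empty smooth projective variety of
dimension $qmn-m^2-n^2+1$, and
\begin{equation}\label{reflect}
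N(q;m,n)\simeq N(q;n,m)\simeq N(q;m,qm-n).
\end{equation}
Otherwise it is empty or a point. There is a universal module
$\F\to\E\otimes V$ on $N$. Morphisms to $N$ correspond to families of stable
modules up to twist by a line bundle, and there is an exact sequence
\begin{equation}\label{tangent}
0\to\oh\to\End\E\oplus\End\F\to\F^\vee\otimes\E\otimes V\to TN\to0.
\end{equation}
A map $f$ from a curve to $N$ has \emph{degree} $d$ if $\deg f^*TN=qd$. Let
$\Mor_d(N)$ be the scheme of maps $\PP^1\to N$ of degree $d$. Its expected
dimension is $qd+\dim N$.

For $(m,n)=(2,3)$ we normalize the universal module by $\det\E\simeq\det\F$ and
call this line bundle $\oh(-1)$. Then $d=\deg f^*\oh(1)$. A $3\times2$ matrix is
unstable exactly when it is equivalent to one with a zero row, or with two zeros
in a column. These conditions define loci of codimension at least $2q-3$.

\subsection{Splitting types and extensions}

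Let $E$ and $F$ now be bundles on $\PP^1$ of ranks $n$ and $m$. Let
$U\subseteq H^0(F^\vee\otimes E\otimes V)$ be the open set of sections which are
stable at every point. Its image in $\Mor_d(N)$ is the \emph{stratum} of $(E,F)$.
The scheme $\Mor_d(N)$ is a finite disjoint union of strata.

\begin{lem}\label{strata}
A non-empty stratum is irreducible of dimension $qd+\dim N+e$, where
\[e=q\,h^1(F^\vee\otimes E)-h^1(\End E)-h^1(\End F).\]
All fibres of the map from $U$ to the stratum have the same dimension.
\end{lem}

\begin{proof}
The fibres are the orbits of $(\Aut E\times\Aut F)/\CC^*$. This group acts freely,
because stable modules have only scalar automorphisms. So the dimension is
$q\,h^0(F^\vee\otimes E)-h^0(\End E)-h^0(\End F)+1$. By \eqref{tangent}, the same
expression with $\chi$ in place of $h^0$ equals $\chi(f^*TN)=qd+\dim N$.
\end{proof}

We call $e$ the \emph{excess}. A stratum of negative excess is never dense in a
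component. The next lemma is a familiar way of producing stable objects.

\begin{lem}\label{ext}
Let $A'$ and $A''$ be stable of types $(m',n')$ and $(m'',n'')$, with
$m',m''\ge1$ and $m''n'-m'n''=1$. Then every non-split extension
$0\to A'\to A\to A''\to0$ is stable.
\end{lem}

\begin{proof}
The stability functions of the three types satisfy $\theta=\theta'+\theta''$, and
$\theta(A')=1$, $\theta(A'')=-1$. A proper non-zero submodule $K'$ of $A'$ has
$\theta'(K')\ge1$. It also has $\theta''(K')\ge1$, since $n'/m'>n''/m''$. Hence
$\theta(K')\ge2$. Dually, a proper non-zero quotient of $A''$ has $\theta\le-2$,
so a proper non-zero submodule $K''$ of $A''$ has $\theta(K'')\ge1$.

Let $K\ne0$ be a submodule of $A$ with $\theta(K)\le0$. By these inequalities,
$K$ maps onto $A''$ and $K\cap A'$ is $0$ or $A'$. In the first case $K$ splits
the extension, so $K=A$.
\end{proof}

In particular, the matrix
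\begin{equation}\label{block}
\begin{pmatrix}\alpha_1&\beta_1\\ \alpha_2&\beta_2\\ 0&\gamma\end{pmatrix}
\end{equation}
is stable if and only if $\alpha_1\wedge\alpha_2\ne0$, $\gamma\ne0$, and
$(\beta_1,\beta_2)$ is non-zero in the space of extensions
\begin{equation}\label{extspace}
V^2/\langle(\gamma,0),(0,\gamma),(\alpha_1,\alpha_2)\rangle,
\end{equation}
which has dimension $2q-3$. The unstable matrices therefore have codimension at
least two among the matrices \eqref{block}.

\subsection{The components for $N(q;2,3)$}

\begin{thm}\label{mor}
Let $q\ge3$ and $d\ge1$. The irreducible components of $\Mor_d(N(q;2,3))$ are the
following.
\begin{enumerate}
\item[i)] The closure of the stratum where $f^*\E$ and $f^*\F$ are balanced. It
has dimension $qd+6q-12$.
\item[ii)] One component of dimension $qd+6q-12+e$ for each pair of integers
$u,v\ge0$ such that
\[k=d-2u-3v\ge2\qquad\text{and}\qquad e=(q-3)(k-1)-u-v\ge0.\]
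\end{enumerate}
In particular $\Mor_d(\NN)$ has pure dimension $3d+6$, and it has two components
if $d\ge2$.
\end{thm}

\begin{proof}
Write $E=\bigoplus\oh(-a_i)$ and $F=\bigoplus\oh(-b_j)$, with $a_1\le a_2\le a_3$,
$b_1\le b_2$ and $\sum a_i=\sum b_j=d$. The $(i,j)$-entry of a matrix in $U$ has
degree $b_j-a_i$, so stability forces
\begin{equation}\label{ineq}
b_1\ge a_2,\qquad b_2\ge a_3.
\end{equation}
Put $k=a_3-b_1$. Under \eqref{ineq}, the sections of $F^\vee\otimes E\otimes V$
generate all matrices at each point if $k\le0$, and the matrices \eqref{block} if
$k\ge1$. In both cases the unstable matrices have codimension at least two, so a
general section is stable everywhere. Thus a stratum is non-empty exactly when
\eqref{ineq} holds. The balanced type satisfies \eqref{ineq} and has $k\le1$. Its
stratum is open.

If $k\le1$, then $h^1(F^\vee\otimes E)=0$. The excess is then zero for the
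balanced type and negative for all others.

Suppose $k\ge2$. Put $u=2b_1-a_1-a_2\ge0$ and $v=b_2-a_3\ge0$. Then
\[b_1=u+v,\quad b_2=d-u-v,\quad a_1+a_2=u+2v,\quad a_3=d-u-2v,\]
and $k=d-2u-3v$. Write $E=E'\oplus\oh(-a_3)$. Since $H^1(F^\vee\otimes E')=0$, the
first two rows of a matrix extend over any deformation of $E'$. So the stratum
lies in the closure of the one with the same $u,v$ and with $E'$ balanced. Call
this last stratum $S_{u,v}$. It satisfies \eqref{ineq} for all $u,v\ge0$ with
$k\ge2$. On it
\[h^1(F^\vee\otimes E)=k-1,\quad h^1(\End E)=2k+u-2,\quad h^1(\End F)=k+v-1,\]
so its excess is $e=(q-3)(k-1)-u-v$.

It remains to see that $S_{u,v}$ is dense in a component when $e\ge0$. A stratum
cannot lie in the closure of another one of equal or smaller dimension. This
rules out the balanced stratum. If $S_{u,v}$ lies in the closure of $S_{u',v'}$,
semicontinuity gives $b_1\le b_1'$ and $a_3\ge a_3'$. Hence $u+v\le u'+v'$ and
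$k\ge k'$. So $e\ge e'$, and the two strata coincide.
\end{proof}

\section{Planes on $\NN$}\label{s:planes}

Except in Section~\ref{s:others}, we now take $q=3$. The $2\times2$ minors embed
$\NN$ in $\Grass_3(S_2V)$, and $\E$ is the restriction of the tautological
subbundle \cite{EPS,T}. So $\oh(1)$ is very ample, and $\E$,
$\F\subset\E\otimes V$ and $\oh(-1)$ are subbundles of trivial bundles. We recall
the family of planes from \cite[Section~4]{T} and compute the ramification of its
map to $\NN$.

\subsection{The family of planes}

Let $\tN$ parametrize a point $x\in\NN$ together with a submodule
$(\F_1,\E_2)$ of type $(1,2)$, and let $\pi\colon\tN\to\NN$ be the projection.
Equivalently, $\tN$ is the quotient of the set of stable matrices \eqref{block} by
the block triangular row and column operations. By \eqref{extspace}, it is a
$\PP^2$-bundle over
\[G=\Grass_2(V)\times\Grass_1(V)\simeq\PP^2\times\PP^{2\vee},\]
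the projection being given by
$(\langle\alpha_1,\alpha_2\rangle,\langle\gamma\rangle)$. A fibre carries the
universal extension, so on it
\begin{equation}\label{onplane}
\F_1\simeq\oh,\qquad\E_2\simeq\oh^2,\qquad
\F/\F_1\simeq\E/\E_2\simeq\oh_{\PP^2}(-1).
\end{equation}
In particular $\pi$ embeds each fibre as a plane. Let $I\subset G$ be the smooth
divisor with equation $w=\det(\alpha_1,\alpha_2,\gamma)$, and let $R\subset\tN$ be
its preimage.

For $v\in F$ the tensor $A(v)\in E\otimes V$ is a $3\times3$ matrix. Its
determinant is a binary cubic form in $v$, and so defines a section $c$ of
$S_3\F^\vee\otimes\det\F$. Let $\NN_0\subset\NN$ be the zero set of $c$.

\begin{lem}\label{ram}\quad
\begin{enumerate}
\item[i)] There is an exact sequence $T\tN\to\pi^*T\NN\to\cL|_R\to0$, where $\cL$
is a line bundle of degree $-1$ on the fibres over $G$.
\item[ii)] The fibres of $\pi$ are finite over $\NN-\NN_0$ and one-dimensional over
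$\NN_0$. Moreover $\dim\NN_0\le4$.
\end{enumerate}
\end{lem}

\begin{proof}
By stability $A(v)$ has rank at least two for $v\ne0$. So $\E_2$ is determined by
$\F_1$, and $\tN$ is the divisor $c=0$ in $\Grass_1(\F)$. Its normal bundle is
$\cL=\F_1^{-3}\otimes\det\F$, which has degree $-1$ on the fibres by
\eqref{onplane}. The cokernel of $d\pi$ is the cokernel of the map from the
vertical tangent bundle of $\Grass_1(\F)$ to $\cL$. This map is the vertical
derivative of $c$. For the matrix \eqref{block},
\[c(s,t)=\det(s\alpha_1+t\beta_1,\,s\alpha_2+t\beta_2,\,t\gamma)\equiv ws^2t
\pmod{t^2},\]
so that derivative is $w$. This proves i). The first claim of ii) is now clear,
and the second holds because $\pi^{-1}(\NN_0)$ lies in the fivefold $R$.
\end{proof}

\subsection{Planar curves}

Call a map $f\colon C\to\NN$ \emph{planar} if it lifts to a fibre of $\tN\to G$.

\begin{lem}\label{planar}
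Let $C$ be a projective curve, possibly reducible or non-reduced, with
$H^0(\oh_C)=\CC$, and let $f\colon C\to\NN$ have positive degree. Then $f$ is planar
if and only if $H^0(f^*\F)\ne0$. In that case the lift to a fibre is unique, and it
has no first order deformations as a lift of $f$.
\end{lem}

\begin{proof}
A section of a subbundle of a trivial bundle on $C$ is a constant vector. Hence
the sections of $f^*\F$, $f^*\E$ and $f^*\oh(-1)$ span trivial subbundles. As the
degree is positive, $h^0(f^*\oh(-1))=0$, $h^0(f^*\F)\le1$ and $h^0(f^*\E)\le2$.

If $f$ is planar, \eqref{onplane} gives a section of $f^*\F$ which spans $\F_1$.
So the lift is unique. Its deformations inside $\Grass_1(f^*\F)$ are the sections
of $\F_1^\vee\otimes\F/\F_1\simeq f^*\oh(-1)$, and these vanish.

Conversely, let a section of $f^*\F$ span $F_1$, and let the sections of $f^*\E$
span $E_2$. Then $F_1$ maps to $E_2\otimes V$ by a constant matrix, and $E_2$ has
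rank two by stability. Both quotients are isomorphic to $f^*\oh(-1)$, so the
induced map $\gamma$ is constant too. This is a lift to a fibre.
\end{proof}

\section{Stable maps to $\NN$}\label{s:stable}

Let $M=\smap_{0,n}(\NN,d)$, and let $M^{\pl}$ be the stack of $n$-pointed stable
maps of genus zero and degree $d$ to the fibres of $\tN\to G$. It is a bundle over
$G$ with fibre $\smap_{0,n}(\PP^2,d)$. So it is smooth, proper and irreducible of
dimension $3d+3+n$. By Lemma~\ref{planar} the map $M^{\pl}\to M$ is a proper
monomorphism, hence a closed embedding. Let $\Delta\subset M^{\pl}$ be the
preimage of $I$, which is a smooth irreducible divisor. Let $M^{\bal}$ be the
closure of the locus of maps $f\colon\PP^1\to\NN$ with $f^*\E$ and $f^*\F$
balanced.

\begin{thm}\label{main}
Let $d\ge2$ and $n\ge0$.
\begin{enumerate}
\item[i)] $M$ is a reduced local complete intersection of pure dimension $3d+3+n$.
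\item[ii)] $M$ has exactly two irreducible components, $M^{\pl}$ and $M^{\bal}$.
Its virtual class is the sum of their fundamental classes.
\item[iii)] The scheme-theoretic intersection $M^{\pl}\cap M^{\bal}$ is the divisor
$(d-1)\Delta$ on $M^{\pl}$.
\item[iv)] At a general point of $\Delta$ the stack $M$ has $2^{d-1}$ branches. They
are smooth, and the scheme-theoretic intersection of any two is $\Delta$. In
particular $M^{\bal}$ is not normal if $d\ge3$.
\end{enumerate}
\end{thm}

We first bound the boundary, then find equations along $M^{\pl}$, and finally count
the branches.

\subsection{The boundary}

Put $\epsilon(x)=1$ for $x\in\NN_0$, and $\epsilon(x)=0$ otherwise.

\begin{lem}\label{fibres}
For $d\ge1$ and $x\in\NN$, the maps $f\in\Mor_d(\NN)$ with $f(0)=x$ form a set of
dimension at most $3d+\epsilon(x)$.
\end{lem}

\begin{proof}
Every stratum has dimension at most $3d+6$ by Theorem~\ref{mor}. By
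Lemma~\ref{strata}, it suffices to show that the condition $f(0)=x$ has codimension
at least $6-\epsilon(x)$ in the corresponding set $U$. Let $k=a_3-b_1$ as before.
If $k\le0$, evaluation at $0$ is a linear surjection onto the space of all
matrices, so $U\to\NN$ is smooth. If $k\ge1$, it is a linear surjection onto the
matrices \eqref{block}. Then $U\to\NN$ is a smooth map to $\tN$ followed by $\pi$,
and Lemma~\ref{ram}~ii) applies.
\end{proof}

\begin{lem}\label{boundary}
The maps with reducible domain form a locus of dimension at most $3d+2$ in
$\smap_{0,0}(\NN,d)$.
\end{lem}

\begin{proof}
Fix the dual tree, with $\delta\ge1$ edges, and the degrees $d_\nu$ of its
vertices. Fix also the set of nodes which map into $\NN_0$. Choose a root $\nu_0$
of positive degree, and build the map outwards from the root.

The root, with its nodes, depends on at most $3d_{\nu_0}+6+\val(\nu_0)-3$
parameters. Any other vertex $\nu$ is attached at a node whose image $x$ is already
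known. It adds at most $3d_\nu+\epsilon(x)+\val(\nu)-3$ parameters. This follows
from Lemma~\ref{fibres} if $d_\nu>0$, and is clear if $d_\nu=0$. Since
$\sum(\val(\nu)-3)=-\delta-3$, the total is at most
\[3d+3-\delta+\#\{\text{nodes mapping into }\NN_0\}.\]
This is at most $3d+2$ unless all nodes map into $\NN_0$. In that case the root has
a node over $\NN_0$. By Lemma~\ref{fibres} it then depends on at most
$\dim\NN_0+3d_{\nu_0}+1+\val(\nu_0)-3$ parameters. As $\dim\NN_0\le4$, the total
drops by at least one.
\end{proof}

\subsection{Equations along the planar maps}\label{s:equations}

We set this up so that it also applies to the Hilbert scheme. Let $\C\to S$ be a
flat projective family over a smooth variety, whose fibres are nodal curves of
genus zero or plane conics. On such a curve $H^0(\oh)=\CC$ and $H^1(\oh)=0$, so
globally generated bundles have no $H^1$. Let $\cM$ be the degree $d$ part of
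$\Mor_S(\C,\NN)$. Let $\cP$ be the scheme of degree $d$ maps from fibres of $\C$ to
fibres of $\tN\to G$. Then $\cP$ is smooth over $S\times G$, and has relative
dimension $3d+6$ over $S$. By Lemma~\ref{planar} it is locally a closed subscheme
of $\cM$. We write $w$ for a local equation of $I$, and again $\Delta$ for the
divisor $w=0$ on $\cP$.

\begin{lem}\label{equations}
At a point of $\cP-\Delta$ we have $H^1(f^*T\NN)=0$. Near a point of $\Delta$, with
$r=d-1$, there is a smooth space containing $\cM$, with coordinates including
$w,y_1,\ldots,y_r$, in which
\[\cP=\{y=0\},\qquad\cM=\{\Phi y=0\}.\]
Here $\Phi$ is an $r\times r$ matrix of functions, and $\Phi|_{\cP}$ is $w$ times an
invertible matrix.
\end{lem}

\begin{proof}
Let $\rho$ be the projection from the universal curve over $\cP$. On a plane,
$T\tN$ is an extension of a trivial bundle by $T\PP^2$, so its pullback has
$R^1\rho_*=0$. The functor $R^1\rho_*$ is right exact. By Lemma~\ref{ram}~i), it
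therefore takes the same value on the pullbacks of $T\NN$ and $\cL|_R$. The latter
pullback is a line bundle on $\rho^{-1}(\Delta)$. On each fibre it is
$f^*\oh(-1)$, which has $h^0=0$ and $h^1=d-1$. So, locally on $\cP$,
\begin{equation}\label{obs}
R^1\rho_*f^*T\NN\simeq(\oh_{\cP}/w)^{r}.
\end{equation}
This proves the first claim.

At a point of $\Delta$ we get $h^1(f^*T\NN)=r$. So $\cM$ is defined by $r$
equations in a space smooth over $S$ of relative dimension $3d+6+r$. Choose
relative coordinates, including $w$, in which $\cP=\{y_1=\cdots=y_r=0\}$. The
equations then take the form $\Phi y=0$, and their relative Jacobian along $\cP$ is
$(\Phi|_{\cP},0)$.

Choose a complex $K_0\to K_1$ as in the Preliminaries, with ranks $3d+6+r$ and $r$.
Its transpose and that of the Jacobian are presentations of $\Omega_{\cM/S}$ of the
same size. Hence the two matrices have the same ideals of minors. On $\cP$ the
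cokernel of $K_0\to K_1$ is \eqref{obs}, so the $j\times j$ minors generate
$(w^j)$. Thus $w$ divides the entries of $\Phi|_{\cP}$, and $\det\Phi|_{\cP}$ is
$w^r$ times a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} {\rm i)--iii)}]
First let $n=0$. Every component has dimension at least $3d+3$, so by
Lemma~\ref{boundary} the maps with smooth domain are dense. By Theorem~\ref{mor}
there are exactly two components, both of dimension $3d+3$. They are $M^{\bal}$ and
$M^{\pl}$, the latter corresponding to $u=v=0$. Hence $M$ is a local complete
intersection. It is smooth at balanced maps, where $H^1(f^*T\NN)=0$ by
\eqref{tangent}, and along $M^{\pl}-\Delta$ by Lemma~\ref{equations}. Being
Cohen-Macaulay and generically reduced, it is reduced. The morphisms which forget a
point are flat with nodal fibres, and their fibres are irreducible over maps with
smooth domain. So i) and ii) follow for all $n$.

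The two components do not meet outside $\Delta$, since $M$ is smooth along
$M^{\pl}-\Delta$. At a point of $\Delta$, pass to a chart and use
Lemma~\ref{equations}. As $M$ is reduced, the ideal of $M^{\bal}$ is the quotient
$(\Phi y):(y)$. Both $\Phi y$ and $y$ are regular sequences of length $r$. For such
a pair the quotient is $(\Phi y,\det\Phi)$, by the standard formula of linkage
theory \cite[Chapter~21]{E}. On $\cP$ this ideal restricts to $(w^{d-1})$.
\end{proof}

\subsection{The branches}

The cubic $f^*c$ defines a triple cover of the domain of $f$, in the sense of
Miranda \cite{Mi}. We show that the singularity of $M$ can be read off from this
cubic, and then deform the cubic explicitly. Let $\mathcal T$ be the stack of pairs
consisting of a rank two bundle $F$ on $\PP^1$ and a section of
$S_3F^\vee\otimes\det F$.

\begin{lem}\label{cubic}
The morphism $\Mor(\PP^1,\NN-\NN_0)\to\mathcal T$ which sends $f$ to
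$(f^*\F,f^*c)$ is smooth.
\end{lem}

\begin{proof}
The pair $(\F,c)$ defines a morphism $\varphi$ from $\NN-\NN_0$ to the quotient
stack of binary cubics by $GL_2$. We claim that $\varphi$ is smooth, and that its
relative tangent bundle $T_\varphi$ is generated by the vector fields from
$\mathfrak{sl}(V)$. Then $H^1(f^*T_\varphi)=0$ for every $f$, and the lemma follows.

We check the claim on the frame bundle of $\F$, which is the set of stable matrices
modulo $SL(E)$. As $c\ne0$, we may assume that the first column is invertible as an
element of $E\otimes V$. Identify $E$ with $V^\vee$. The pairs of columns
$(\mu\cdot\mathrm{id},X)$, with $\mu\ne0$ and $X\in\End V$, then give an \'etale
chart, in which $c=\det(s\mu+tX)$. By stability $X-\lambda$ has rank at least two
for all $\lambda$, so $X$ is regular. At a regular matrix the characteristic
polynomial is a submersion, and the kernel of its differential is the tangent space
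to the conjugacy class. Conjugation is induced by $SL(V)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} {\rm iv)}]
The statement is local in the smooth topology, so we may work on $\Mor_d(\NN)$. For
a suitable basis $x_0,x_1,x_2$ of $V$, a general map $f$ in $\Delta$ is given by
\[\begin{pmatrix}x_1&\kappa x_0+\lambda x_2\\ x_2&\mu x_0\\ 0&x_1\end{pmatrix},
\qquad f^*c=-t^2(\kappa s-\lambda\mu t),\]
where $\kappa,\lambda,\mu$ are general forms of degree $d$. In particular $f$ avoids
$\NN_0$. By Lemma~\ref{cubic}, it is enough to describe a smooth chart of
$\mathcal T$ at $(f^*\F,f^*c)$.

Let $z$ be an affine coordinate on $\PP^1$ in which the zeros $z_1,\ldots,z_d$ of
$\kappa$ are finite, and let $D=\sum z_i$. For $\xi\in\CC^d$, let
$F_\xi\subset\oh^2$ be the sheaf of sections $(s,s')$ with $s'(z_i)=\xi_is(z_i)$ for
all $i$. Its determinant is $\oh(-D)$. Setting $s'=\kappa t$ identifies $f^*\F$ with
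$F_0=\oh\oplus\oh(-D)$. The Kodaira-Spencer map at $\xi=0$ is, up to sign, the
coboundary
\[H^0(\oh_D)\to H^1(\oh(-D))=H^1(\End F_0),\]
which is surjective. So the scheme $\Sigma$ of pairs consisting of $\xi$ and a
section of $S_3F_\xi^\vee\otimes\det F_\xi$ is smooth over $\mathcal T$ near
$\xi=0$.

Write such a section as $-s^3p(z,x)$, where $x=s'/s$ and $p$ is a cubic polynomial
in $x$ whose coefficients are regular outside $D$. Near $z_i$ the bundle $F_\xi$ has
the basis $(1,\xi_i)$, $(0,z-z_i)$. So the condition at $z_i$ is that the
coefficient of $(x-\xi_i)^j$ in $p$ has order at least $1-j$. The conditions with
$j\ge1$, together with regularity of the coefficient with $j=0$, say that
\[p=h(x)+\sum_{i=1}^dp_i,\qquad
p_i=\frac{A_i(x-\xi_i)^3}{(z-z_i)^2}+\frac{B_i(x-\xi_i)^3+C_i(x-\xi_i)^2}{z-z_i},\]
where $h=h_0+h_1x+h_2x^2+h_3x^3$ and the $h_j,A_i,B_i,C_i$ are constants. What
remains of the conditions with $j=0$ are the equations of $\Sigma$:
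\[h(\xi_i)+\sum_{l\ne i}p_l(z_i,\xi_i)=0,\qquad i=1,\ldots,d.\]
Our base point is $p=x^2-(\lambda\mu/\kappa^2)x^3$. There $\xi_i=C_i=0$,
$h_0=h_1=0$ and $h_2=1$.

Translation in $x$ acts on $\Sigma$, and $h_1=0$ is a transversal slice because
$h_2\ne0$. Restrict to this slice, and use the first equation to eliminate $h_0$.
We are left with
\[h_2(\xi_i^2-\xi_1^2)+g_i=0,\qquad i=2,\ldots,d,\]
where $g_i$ lies in the ideal $(\xi)^3+(C_1,\ldots,C_d)(\xi)^2$. Blow up the locus
$\xi=0$, and divide these equations by the square of the exceptional equation. Over
the base point their solutions are the $2^{d-1}$ reduced points
$[1:\pm1:\cdots:\pm1]$. By the implicit function theorem each of them gives one
smooth branch
\[\xi_i=\eta_i\,\xi_1,\qquad i=2,\ldots,d.\]
Here $\eta_i$ is a function of $\xi_1,h_2,h_3$ and the $A_l,B_l,C_l$, with value
$\pm1$ at the base point. As the blow-up is proper, these branches cover the germ.
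Any two of them meet scheme-theoretically in $\xi=0$. Since $M$ is reduced, this
describes its germ. One branch is $M^{\pl}$, so the common intersection is $\Delta$.
The other $2^{d-1}-1$ branches belong to $M^{\bal}$.
\end{proof}

\noindent{\em Remark.}
For $d=1$ the balanced type is the planar one, and $r=0$ in Lemma~\ref{equations}.
This recovers Tj\o tta's description of the lines as a $\PP^2$-bundle over $G$.

\section{Conics on $\NN$}\label{s:conics}

Let $H$ be the Hilbert scheme of subschemes of $\NN$ with Hilbert polynomial
$2t+1$. Each of these is a conic in some plane of the ambient projective space,
possibly a line pair or a double line. As in \cite{T}, let $H^{0,2}$ and $H^{1,1}$
be the closures of the loci of smooth conics on which $(a_1,a_2,a_3)$ is $(0,0,2)$
and $(0,1,1)$ respectively. By \eqref{ineq} these are the planar and the balanced
type. The $\PP^5$-bundle of conics in the fibres of $\tN\to G$ embeds in $H$ by
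Lemma~\ref{planar}, with image $H^{0,2}$.

\begin{thm}\label{conics}
The scheme $H$ is reduced, and its irreducible components are $H^{0,2}$ and
$H^{1,1}$. Both are smooth of dimension $9$. They meet along the preimage of $I$ in
$H^{0,2}$, and at every point of this locus $H$ is locally isomorphic to the
hypersurface $y_1y_2=0$ in $\CC^{10}$. The same holds for the stack
$\smap_{0,0}(\NN,2)$ and its two components.
\end{thm}

\begin{lem}\label{vanish}
Let $f\colon C\to\NN$ be a point of $H$ or of $\smap_{0,0}(\NN,2)$. If $f$ is not
planar, then $H^1(f^*T\NN)=0$.
\end{lem}

\begin{proof}
In both cases $\omega_C\simeq f^*\oh(-1)=\det f^*\E$. By Serre duality,
$H^1(f^*(\F^\vee\otimes\E))$ is dual to
\[H^0(f^*(\F\otimes\wedge^2\E))\subseteq H^0(f^*\F)\otimes\wedge^2S_2V,\]
which vanishes by Lemma~\ref{planar}. Now use \eqref{tangent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conics}]
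Apply Section~\ref{s:equations} with $d=2$ to the universal plane conic over
$S=\PP^5$. The closed embeddings form an open subscheme of $\cM$. It is a principal
$PGL_3$-bundle over $H$, whose fibre is the set of projective frames of the plane
spanned by a conic.

At a non-planar point, $\cM$ is smooth over $S$ of relative dimension $12$, by
Lemma~\ref{vanish}. So $H-H^{0,2}$ is smooth of dimension $9$, and the smooth conics
are dense in it. These come from the balanced stratum. Hence $H-H^{0,2}$ is
irreducible with closure $H^{1,1}$. By Lemma~\ref{equations}, $H$ is also smooth of
dimension $9$ at the planar conics which do not lie over $I$.

Over $I$ the same lemma gives a single equation $\Phi y=0$, and the restriction of
$\Phi$ to $y=0$ is $w$ times a unit. So $y$ and $\Phi$ are part of a system of
coordinates. The branch $y=0$ corresponds to $H^{0,2}$, and therefore the branch
$\Phi=0$ corresponds to $H^{1,1}$. For stable maps the argument is the same, with a
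chart of the stack of prestable curves in place of $\PP^5$.
\end{proof}

\section{Other Kronecker moduli spaces}\label{s:others}

The planar curves on $\NN$ have excess exactly zero. We show that on the other
Kronecker moduli spaces the analogous curves have positive excess.

\begin{thm}\label{others}
Let $N=N(q;m,n)$ have positive dimension, with $q\ge3$ and $m,n$ coprime. The
following are equivalent.
\begin{enumerate}
\item[i)] $\smap_{0,0}(N,d)$ has the expected dimension for every $d\ge1$.
\item[ii)] $\dim\Mor_d(N)\le qd+\dim N$ for some $d\ge2$.
\item[iii)] $N$ is carried by the isomorphisms \eqref{reflect} to a Grassmannian
$N(q;1,r)$, or to $\NN$.
\end{enumerate}
\end{thm}

\begin{proof}
Grassmannians are convex, so iii) implies i) by Theorems~\ref{mor} and~\ref{main}.
Clearly i) implies ii). Suppose that iii) fails. Using \eqref{reflect} to make $m+n$
minimal, we may assume $m\le n\le qm/2$. Then $m\ge2$ and $(q,m,n)\ne(3,2,3)$.

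Let $y=n''/m''<n/m<x=n'/m'$ be the Farey neighbours of which $n/m$ is the mediant.
Thus
\[(m,n)=(m',n')+(m'',n''),\qquad m',m''\ge1,\qquad m''n'-m'n''=1,\]
and no fraction with denominator less than $m$ lies strictly between $y$ and $x$.
In particular $1\le y<x\le\lceil q/2\rceil\le q-1$. If $q=3$, then $m\ge3$ and
$n/m<3/2$, so $x\le3/2$. In all cases $q-x\ge3/2$, and therefore
\[e_0=qm'n''-m'm''-n'n''=m'm''\bigl(y(q-x)-1\bigr)>0.\]

Since $1+t^2<qt$ for $1\le t\le q-1$, there are stable modules $A'$ and $A''$ of
types $(m',n')$ and $(m'',n'')$. Moreover
\[\dim\Ext^1(A'',A')\ge qm''n'-m'm''-n'n''=e_0+q\ge2.\]
Choose matrices $\beta_0,\beta_1$ which represent independent extension classes.
With homogeneous coordinates $z_0,z_1$ on $\PP^1$, put
\[F=\oh^{m'}\oplus\oh(-d)^{m''},\quad E=\oh^{n'}\oplus\oh(-d)^{n''},\quad
A=\begin{pmatrix}A'&z_0^d\beta_0+z_1^d\beta_1\\0&A''\end{pmatrix}.\]
By Lemma~\ref{ext}, $A$ is stable at every point. By \eqref{tangent} it defines a map
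of degree $d(m''n'-m'n'')=d$. By Lemma~\ref{strata} its stratum has excess
$(d-1)e_0$, which is positive for $d\ge2$. So ii) fails.
\end{proof}

\section{Curves on the Calabi-Yau threefolds}\label{s:cy}

Let $X$, $Y$ and $Z$ be the zero schemes of general sections of $\oh(1)^3$,
$\F^\vee\oplus\oh(2)$ and $S_2\F^\vee$ on $\NN$. Tj\o tta computed the virtual
numbers of conics on all three. He also computed the instanton numbers $n_d$ of $X$,
by the quantum Lefschetz principle (see \cite{CG} for a general proof). He showed
that the numbers of lines, and the number of conics on $X$, are actual numbers. We
add four cases. The numerical values below are quoted from
\cite[Sections~5.3 and~6.3]{T}; what we prove is that they count curves.

\begin{thm}\label{cy}\quad
\begin{enumerate}
\item[i)] For $d\le4$ the threefold $X$ contains exactly $n_d$ rational curves of
degree $d$. They are smooth, with normal bundle $\oh(-1)^2$. In particular there are
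$5283$ cubics and $56970$ quartics.
\item[ii)] The threefolds $Y$ and $Z$ contain exactly $1674$ and $504$ conics. They
are smooth, with normal bundle $\oh(-1)^2$.
\end{enumerate}
\end{thm}

The proof is the incidence argument used by Katz \cite{Ka} for the quintic. We need
a second model of $\NN$, from \cite{IM,BeF,Me}. The complete linear system
$|\oh(1)|$ embeds $\NN$ in $\PP^{19}$, the projectivized kernel of the bracket
$\wedge^2\mathfrak{sl}_3\to\mathfrak{sl}_3$. The image is
$\Grass_2(\mathfrak{sl}_3)\cap\PP^{19}$, and $\F$ is the restriction of the
tautological subbundle. The degree of $\NN$ is $57$.

\subsection{Cubics and quartics on $X$}

\begin{lem}\label{span}
A connected reduced curve $C\subset X$ of degree $d\le4$ spans a $\PP^d$.
\end{lem}

\begin{proof}
As a linear section of the Grassmannian, $X$ is an intersection of quadrics. By the
Lefschetz theorem the degree of a surface in $X$ is divisible by $57$. So $X$
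contains no plane and no quadric surface, and hence no plane curve of degree at
least three.

The span of $C$ has dimension at most $d$, so it remains to exclude a quartic
spanning a $\PP^3$. Then $X\cap\PP^3$ has dimension one, so two of the quadrics meet
this $\PP^3$ in a curve of degree four. That curve must be $C$, and so $\omega_C$ is
trivial. Lemma~\ref{planar} gives $H^0(\F_C)=0$. By Serre duality and Riemann-Roch,
$h^0(\F_C^\vee)=4$. Hence $C\subset\Grass_2(W)$ for a subspace
$W\subset\mathfrak{sl}_3$ of dimension four. This Grassmannian is a quadric in a
$\PP^5$ containing the span of $C$. It therefore meets the span in a set containing
a surface of degree at most two. That surface lies in $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cy} {\rm i)}]
Let $M'\subseteq\smap_{0,0}(\NN,d)$ be the open locus where
$H^0(\oh(1))\to H^0(f^*\oh(1))$ is surjective. The pairs
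$(f,\sigma)\in M'\times H^0(\oh(1))^3$ with $f^*\sigma=0$ form a subbundle of corank
$3d+3$. By Theorem~\ref{main} and Lemma~\ref{boundary}, the singular points of $M'$
and the maps with reducible domain form a locus of dimension at most $3d+2$. So for
general $\sigma$ the scheme $M'\cap\smap_{0,0}(X,d)$ avoids this locus. By generic
smoothness it is finite and reduced.

Let $d\le4$. By Lemma~\ref{span}, the normalization of a rational curve of degree
$d$ on $X$ is a point of $M'$. So the curve is a rational normal curve. Its normal
bundle has degree $-2$ and no sections, hence is $\oh(-1)^2$. If two distinct
rational curves of total degree at most four met, Lemma~\ref{span} would give a
point of $M'$ with reducible domain. So they are disjoint, and every genus zero
stable map of degree at most four to $X$ covers a single one of these curves. The
$k$-fold covers of such a curve contribute $k^{-3}$ to the Gromov-Witten invariant
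\cite{Ma}. The instanton numbers are defined by this same multiple cover formula, so
$n_d$ is the number of curves.
\end{proof}

\subsection{Conics on $Y$ and $Z$}

\begin{lem}\label{surj}
For every conic $C\subset\NN$, the restriction of global sections to $C$ is
surjective for each of $\oh(2)$, $\F^\vee$ and $S_2\F^\vee$.
\end{lem}

\begin{proof}
This is clear for $\oh(2)$. Since $\F^\vee$ is globally generated,
$h^0(\F_C^\vee)=4$. Suppose that $\mathfrak{sl}_3^\vee\to H^0(\F_C^\vee)$ is not
surjective. Then $C$ lies in $\Grass_2(W)$ with $\dim W=3$. This plane is spanned by
$C$, so it lies in $\NN$, and $W$ is abelian. But $\mathfrak{sl}_3$ has no abelian
subalgebra of dimension three.

It remains to show that $S_2H^0(\F_C^\vee)\to H^0(S_2\F_C^\vee)$ is surjective. If
$C$ is planar, then $\F_C^\vee\simeq\oh_C\oplus\oh_C(1)$ and this is clear.
Otherwise let $K$ be the kernel of $H^0(\F_C^\vee)\otimes\oh_C\to\F_C^\vee$. Then
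$H^1(K)=0$, so $K(1)$ is globally generated by Castelnuovo-Mumford regularity. Hence
$K\otimes\F_C^\vee$ is a quotient of a sum of copies of $\F_C^\vee(-1)$. Now
$H^1(\F_C^\vee(-1))$ is dual to $H^0(\F_C)=0$. So $H^1(K\otimes\F_C^\vee)=0$, and
$H^0(\F_C^\vee)^{\otimes2}$ maps onto $H^0(\F_C^\vee\otimes\F_C^\vee)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cy} {\rm ii)}]
The Hilbert scheme of conics on $Y$, or on $Z$, is the zero scheme of a section of a
bundle of rank $9$ on $H$. By Lemma~\ref{surj} this bundle is generated by the
sections coming from $\NN$. By Theorem~\ref{conics}, the singular locus of $H$ and
the locus of singular conics have dimension at most $8$. So a general zero scheme
avoids them, and is finite and reduced. Its length is the degree of the top Chern
class, which is the virtual number computed in \cite{T}. The normal bundles have
degree $-2$ and no sections, so they are $\oh(-1)^2$.
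\end{proof}

\begin{thebibliography}{HRS}

\bibitem[BeF]{BeF} P.~Belmans, H.~Franzen, {\em On Chow rings of quiver moduli},
arXiv:2307.01711

\bibitem[BF]{BF} K.~Behrend, B.~Fantechi, {\em The intrinsic normal cone},
Invent.~Math. {\bf 128}, 45--88 (1997)

\bibitem[C]{C} A.-M.~Castravet, {\em Rational families of vector bundles on curves},
Internat.~J.~Math. {\bf 15}, 13--45 (2004)

\bibitem[CG]{CG} T.~Coates, A.~Givental, {\em Quantum Riemann-Roch, Lefschetz and
Serre}, Ann.~of~Math. {\bf 165}, 15--53 (2007)

\bibitem[Dr]{Dr} J.-M.~Drezet, {\em Fibr\'es exceptionnels et vari\'et\'es de modules
de faisceaux semi-stables sur $\PP_2(\CC)$}, J.~reine~angew.~Math. {\bf 380}, 14--58
(1987)

\bibitem[E]{E} D.~Eisenbud, {\em Commutative Algebra with a View Toward Algebraic
Geometry} (Springer, 1995)

\bibitem[EPS]{EPS} G.~Ellingsrud, R.~Piene, S.~A.~Str\o mme, {\em On the variety of
nets of quadrics defining twisted cubics}, in {\em Space Curves}, Lecture Notes in
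Mathematics 1266 (Springer, 1987)

\bibitem[FP]{FP} W.~Fulton, R.~Pandharipande, {\em Notes on stable maps and quantum
cohomology}, Proc.~Sympos.~Pure~Math. {\bf 62}, Part~2, 45--96 (1997)

\bibitem[HRS]{HRS} J.~Harris, M.~Roth, J.~Starr, {\em Rational curves on
hypersurfaces of low degree}, J.~reine~angew.~Math. {\bf 571}, 73--106 (2004)

\bibitem[IM]{IM} A.~Iliev, L.~Manivel, {\em Severi varieties and their varieties of
reductions}, J.~reine~angew.~Math. {\bf 585}, 93--139 (2005), arXiv:math/0306328

\bibitem[Ka]{Ka} S.~Katz, {\em On the finiteness of rational curves on quintic
threefolds}, Compositio~Math. {\bf 60}, 151--162 (1986)

\bibitem[Ki]{Ki} A.~D.~King, {\em Moduli of representations of finite dimensional
algebras}, Quart.~J.~Math. {\bf 45}, 515--530 (1994)

\bibitem[Ko]{Ko} J.~Koll\'ar, {\em Rational Curves on Algebraic Varieties}
(Springer, 1996)

\bibitem[LT]{LT} B.~Lehmann, S.~Tanimoto, {\em Geometric Manin's conjecture and
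rational curves}, Compositio~Math. {\bf 155}, 833--862 (2019), arXiv:1702.08508

\bibitem[Ma]{Ma} Yu.~I.~Manin, {\em Generating functions in algebraic geometry and
sums over trees}, in {\em The Moduli Space of Curves} (Birkh\"auser, 1995) 401--417

\bibitem[Me]{Me} J.~Meng, {\em Quantum cohomology of a Fano quiver moduli space},
arXiv:2412.15987

\bibitem[Mi]{Mi} R.~Miranda, {\em Triple covers in algebraic geometry},
Amer.~J.~Math. {\bf 107}, 1123--1158 (1985)

\bibitem[O]{O} F.~Okamura, {\em Moduli spaces of rational curves on Artin-Mumford
double solids}, arXiv:2501.09269

\bibitem[T]{T} E.~N.~Tj\o tta, {\em Rational curves on the space of determinantal
nets of conics}, doctoral dissertation, University of Bergen (1997); arXiv preprint,
February 1998

\end{thebibliography}
\end{document}
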